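\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of Fourier--Schur transference\\
for biinvariant multipliers on $\SL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that transference from Herz--Schur multipliers to Fourier
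multipliers fails for $K$-biinvariant symbols in higher rank. On $\SL_3$
over the reals or over a non-archimedean local field, and for
$4/3\leq p\leq 4$, $p\neq2$, we give an explicit function of the condition
number which is a completely bounded Herz--Schur multiplier on $S_p$ and is
not a bounded Fourier multiplier on $L_p$. This answers a question of
Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang.
\end{abstract}

\section{Introduction}

A bounded continuous function $m$ on a unimodular locally compact group $G$
defines two operators. The Fourier multiplier
$\lambda(f)\mapsto\lambda(mf)$ acts on the noncommutative space $L_p(VN(G))$.
The Herz--Schur multiplier multiplies the kernel of an operator of the
Schatten space $S_p(L_2(G))$ by $m(x^{-1}y)$. In \cite{BF1}, M.~Bo\.zejko and
G.~Fendler proved that their completely bounded norms agree for $p=\infty$.
If $G$ is amenable, they agree for every $p$. This is due to S.~Neuwirth and
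\'E.~Ricard \cite{NR} for discrete groups and to M.~Caspers and M.~de la
Salle \cite{CS} in general. Without amenability, the Schur norm is still
dominated by the Fourier norm. V.~Lafforgue and M.~de la Salle \cite{LS} used
this inequality, together with estimates for multipliers which are
biinvariant under a maximal compact subgroup $K$, to obtain noncommutative
$L_p$-spaces without the completely bounded approximation property. We refer
to \cite{PRS} for a local converse and for multipliers on $\SL_n(\R)$.

Recently, A.~Gonz\'alez-P\'erez, J.~Parcet, J.~P\'erez Garc\'ia and S.~Wang
\cite{GPPW} disproved the global converse on free groups (see also
\cite{Arh}). They also found $K$-biinvariant counterexamples on the rank one
groups $\mathrm{PGL}_2(\mathbb{Q}_q)$ and $\mathrm{PSL}_2(\R)$. On the first
one, the symbol is $z^{d}$, where $|z|=1$, $z\neq\pm1$ and $d$ is the distance
in the tree. Among their open problems, they ask whether there are natural
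$K$-biinvariant Herz--Schur multipliers on \emph{higher rank} groups which are
unbounded as Fourier multipliers. This is the setting of the rigidity results
of \cite{LS}.

We give a positive answer. In the whole article, $F$ is either $\R$ or a
non-archimedean local field with ring of integers $\mathcal O$, uniformizer
$\varpi$ and absolute value normalized by $|\varpi|=1/q$, where $q$ is the
cardinality of the residue field. We let $G=\SL_3(F)$, and $K=\mathrm{SO}(3)$
or $K=\SL_3(\mathcal O)$.

\begin{thm}\label{main}
Suppose $4/3\leq p\leq4$ and $p\neq2$. There is a continuous $K$-biinvariant
function on $G$ which is a completely bounded Herz--Schur multiplier on
$S_p(L_2(G))$ and is not a bounded Fourier multiplier on $L_p(VN(G))$.
\end{thm}

The examples are explicit. Let $\norm{g}$ be the Hilbert--Schmidt norm of $g$
if $F=\R$, and $\max_{i,j}|g_{ij}|$ otherwise. The condition number
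$\kappa(g)=\norm{g}\norm{g^{-1}}$ and its logarithm $\ell(g)=\log\kappa(g)$
are $K$-biinvariant. For $s\in\R$ and $\alpha\geq0$, we put
\[
m_{s,\alpha}(g)=\frac{\kappa(g)^{is}}{(1+\ell(g))^{\alpha}}.
\]
If $F$ is non-archimedean, then $\kappa^{is}=z^d$, where $z=q^{is}$ and $d$ is
the combinatorial distance in the building. So $m_{s,\alpha}$ is a damped
version of the symbol of \cite{GPPW}. Theorem \ref{main} follows from the next
result by taking $5\delta<\alpha<6\delta$.

\begin{thm}\label{precise}
Suppose $1<p<\infty$ and let $\delta=|\frac1p-\frac12|$.
\begin{enumerate}
\item If $4/3\leq p\leq4$ and $\alpha>5\delta$, then $m_{s,\alpha}$ is a
completely bounded Herz--Schur multiplier on $S_p(L_2(G))$.
\item Assume $s\neq0$ if $F=\R$, and $q^{is}\neq\pm1$ otherwise. If
$\alpha<6\delta$, then $m_{s,\alpha}$ is not a bounded Fourier multiplier on
$L_p(VN(G))$.
\end{enumerate}
\end{thm}

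On a tree, the Schur estimate is a martingale inequality \cite{GPPW}. In rank
two, we also have to control the incidence relation between points and lines,
and the norms grow with the size of the ball. Both $\norm{g}$ and
$\norm{g^{-1}}$ involve such a relation, and multiplying the two estimates
would give a useless bound. The main observation is that their singularities
can be separated, so that the two estimates are added instead.

Here is the plan of the article.

In \S2, we collect some facts on Schur multipliers and we reduce the
estimates to balls.

In \S3, we estimate multipliers supported near an incidence relation on $S_4$.

In \S4, we apply this to the imaginary powers of $\kappa$ and we obtain part 1
of Theorem \ref{precise}.

In \S5, we prove part 2 with the spherical Plancherel formula.

\section{Schur multipliers and localization}

The letter $C$ denotes constants which may change from line to line. They may
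depend on $F,p,s,\alpha$, but never on the large parameters $L,N,R$.

A kernel is a function $M\colon X\times Y\to\C$ on a product of sets. We denote
by $\norm{M}_{\M_p}$ the best constant in the inequality
\[
\big\|[M(x_i,y_j)a_{ij}]\big\|_{S_p}\leq\norm{M}_{\M_p}\big\|[a_{ij}]\big\|_{S_p},
\]
for all scalar matrices and all finite families $(x_i)$, $(y_j)$,
\emph{repetitions being allowed}. If $X=Y$ is $\R$ or $G$ and $M$ is
continuous, this is the completely bounded norm of the Schur multiplier $M$ on
$S_p(L_2(X))$ (see \cite[Theorem 1.19]{LS} and \cite[Lemma 1.7]{Pis}). For a
function $m$ on $G$, we let $\norm{m}_{\M_p}$ be the norm of the kernel
$m(x^{-1}y)$.

The following elementary facts will be used freely. The norm $\M_p$ is
submultiplicative for the pointwise product, and it satisfies the triangle
inequality for pointwise convergent series and integrals. It is unchanged if
we exchange $x$ and $y$, and it does not increase under separate substitutions
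in $x$ and in $y$. A kernel $\phi(x)\psi(y)$ has norm at most
$\norm{\phi}_\infty\norm{\psi}_\infty$. We have $\norm{M}_{\M_2}=\sup|M|$ and
$\norm{M}_{\M_p}=\norm{M}_{\M_{p^*}}$, where $p^*$ is the conjugate exponent,
and $\log\norm{M}_{\M_p}$ is convex in $1/p$. Finally, if the sets $U_i$ are
disjoint and $E=\sum_i1_{U_i\times U_i}$, then
\begin{equation}\label{blocks}
\norm{EM}_{\M_p}\leq\sup_i\big\|M|_{U_i\times U_i}\big\|_{\M_p}.
\end{equation}

For $t\in F\setminus\{0\}$ and $\xi\in\C$, the symbol $[t]^\xi$ stands for
$|t|^\xi$. If $F=\R$, it may also stand for $\sgn(t)|t|^\xi$, and our estimates
hold for both meanings. We put $[0]^\xi=0$ if $\Re\xi>0$. The non-archimedean
case of the next lemma is the martingale argument of \cite[\S1]{GPPW}.

\begin{lemma}\label{diff}
Suppose $N\geq1$ and $0<\Re\xi\leq D/N$. On the set
$\{(x,y)\in F^2:|x|,|y|\leq e^{2N}\}$, we have
$\big\|[y-x]^\xi\big\|_{\M_4}\leq C_D(1+|\xi|)$.
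\end{lemma}

\begin{proof}
Let $F=\R$. By the H\"ormander--Mikhlin theorem for Schur multipliers
\cite[Theorem A]{CGPT}, a continuous function $\phi$ which is $C^1$ outside
$0$ satisfies
\[
\norm{\phi(y-x)}_{\M_4}\leq C\sup_{t\neq0}\big(|\phi(t)|+|t\phi'(t)|\big).
\]
Apply this to $[t]^\xi\phi_0(e^{-2N}t)$, where $\phi_0\in C_c^\infty(\R)$ is
equal to $1$ on $[-2,2]$.

Let $F$ be non-archimedean. For any finite family, the kernels
$E_k=1_{\{|x-y|\leq q^k\}}$ act as trace preserving conditional expectations
onto an increasing sequence of block diagonal algebras. We have
\[
|y-x|^\xi=\sum_{q^k\leq e^{2N}}q^{k\xi}(E_k-E_{k-1}).
\]
The coefficients are bounded by $e^{2D}$, and noncommutative martingale
transforms with bounded coefficients are bounded on $L_4$ \cite{PX}.
\end{proof}

Let $\Omega_N$ be the set of upper triangular matrices $x\in G$ such that
$\ell(x)\leq N$.

\begin{prop}\label{local}
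Suppose $R\geq1$. Let $m$ be a $K$-biinvariant function supported in
$\{\ell\leq R\}$. If $N\geq CR$, then
\[
\norm{m}_{\M_p}\leq C\big\|m(x^{-1}y)|_{\Omega_N\times\Omega_N}\big\|_{\M_p}.
\]
\end{prop}

\begin{proof}
The kernel $M(x,y)=m(x^{-1}y)$ is defined on $G/K$, which is a symmetric space
or a subset of a Euclidean building. Its metric $d$ satisfies
$C^{-1}d(xK,yK)\leq\ell(x^{-1}y)\leq Cd(xK,yK)+C$. By a theorem of U.~Lang and
T.~Schlichenmaier \cite{LaS}, these spaces have finite Nagata dimension. This
means that there are constants $k,c$ such that, for every $r>0$, the space is
covered by $k$ families of sets of diameter at most $cr$, and two distinct
sets of the same family are at distance at least $r$.

Take $r$ to be a large multiple of $R$ and replace each set by its
$r/3$-neighborhood. We obtain families $\mathcal U_1,\dots,\mathcal U_k$, each
consisting of disjoint sets of diameter at most $CR$. Moreover, any two points
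$x,y$ with $M(x,y)\neq0$ belong to a common set. Letting
$E_j=\sum_{U\in\mathcal U_j}1_{U\times U}$, we get
\[
M=M\Big(1-\prod_{j=1}^k(1-E_j)\Big).
\]
Expand the product. By \eqref{blocks}, the norm of $M$ is at most
$2^k\sup_U\norm{M|_{U\times U}}_{\M_p}$. The kernel is $G$-invariant, so we may
assume that $U$ contains the base point. By the Iwasawa decomposition, every
point of $U$ is then of the form $xK$ with $x\in\Omega_N$.
\end{proof}

\section{Incidence multipliers}

If $A$ is a matrix and $\mathcal R$ is a rectangle, that is, the product of a
set of rows and a set of columns, we denote the corresponding submatrix by
$A_{\mathcal R}$.

\begin{lemma}\label{rect}
Consider a family of rectangles such that each entry belongs to at most $n$ of
them. Then $\sum_{\mathcal R}\norm{A_{\mathcal R}}_{S_4}^4\leq n\norm{A}_{S_4}^4$.
\end{lemma}

\begin{proof}
The map $A\mapsto(A_{\mathcal R})$ has norm at most $\sqrt n$ from $S_2$ into
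$\ell_2(S_2)$, and at most $1$ from $S_\infty$ into $\ell_\infty(S_\infty)$.
It suffices to interpolate.
\end{proof}

In the rest of this section, we consider functions $a,b\colon X\to F$ and
$c,d\colon Y\to F$, and the kernel
\[
\omega(x,y)=a(x)+b(x)c(y)+d(y).
\]
The equation $\omega=0$ expresses that a point lies on a line. The next
proposition is a matrix version of the $L_4$ argument of C.~Fefferman
\cite{Fef} and A.~C\'ordoba \cite{Cor} for the disc multiplier.

\begin{prop}\label{incidence}
Suppose $|b|,|c|\leq L$ with $L\geq2$. If $F=\R$ and $\Psi$ is a smooth function
supported in $[-1,1]$, then
\[
\norm{\Psi(\omega)}_{\M_4}\leq C\norm{\Psi}_{C^5}(\log L)^{1/4}.
\]
If $F$ is non-archimedean and $\Psi=1_{\mathcal O}$, then
$\norm{\Psi(\omega)}_{\M_4}\leq C(\log L)^{1/4}$.
\end{prop}

\begin{proof}
We may assume that $X$ and $Y$ are finite, and that $\norm{\Psi}_{C^5}\leq1$ in
the real case. Let $A$ be a matrix and let $B=[\Psi(\omega(x,y))A_{xy}]$.

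Let $\mathcal D=\Z$ and $\beta=2$ if $F=\R$. Otherwise, let $\mathcal D$ be a
set of representatives of $F/\mathcal O$ and let $\beta=\varpi^{-1}$. Put
$Q=|\beta|$ and $T=4Q+3$. We call \emph{scales} the elements $h=\beta^j$ with
$|j|\leq j_0$, where $j_0$ is the least integer such that $Q^{j_0}\geq2L$. To a
scale $h$ and to $(a_0,b_0,c_0)\in\mathcal D\times h\mathcal D\times
h^{-1}\mathcal D$, we associate the functions
\begin{align*}
a_1(x)&=a(x)+b(x)c_0-a_0, & b_1(x)&=h^{-1}(b(x)-b_0),\\
d_1(y)&=d(y)+b_0(c(y)-c_0)+a_0, & c_1(y)&=h(c(y)-c_0),
\end{align*}
and the rectangle
$\mathcal R=\{x:|a_1|,|b_1|\leq T\}\times\{y:|c_1|,|d_1|\leq T\}$. A direct
computation gives
\begin{equation}\label{rescale}
\omega=a_1+b_1c_1+d_1.
\end{equation}

On $\mathcal R$, the kernel $\Psi(\omega)$ has bounded $\M_4$ norm. In the real
case, it is a $C^5$ function of the four bounded variables $a_1,b_1,c_1,d_1$,
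so we can insert a cutoff and use Fourier inversion. In the non-archimedean
case, it takes a bounded number of distinct rows. Hence
$\norm{B_{\mathcal R}}_{S_4}\leq C\norm{A_{\mathcal R}}_{S_4}$. Given $(x,y)$
and a scale, there is a bounded number of choices for $b_0$, for $c_0$ and then
for $a_0$ such that $(x,y)\in\mathcal R$. Thus Lemma \ref{rect} yields
\begin{equation}\label{sumrect}
\sum_{\mathcal R}\norm{B_{\mathcal R}}_{S_4}^4\leq C\log L\,\norm{A}_{S_4}^4.
\end{equation}

Now fix $x,x'\in X$ such that the set
$Y'=\{y:|\omega(x,y)|\leq1,\ |\omega(x',y)|\leq1\}$ is not empty. We claim that
$\{x,x'\}\times Y'$ is contained in one of our rectangles. Fix $y_1\in Y'$. For
$y\in Y'$, we have
\[
\big|(b(x)-b(x'))(c(y)-c(y_1))\big|
=\big|\omega(x,y)-\omega(x',y)-\omega(x,y_1)+\omega(x',y_1)\big|\leq4.
\]
Let $h$ be the smallest scale such that $|b(x)-b(x')|\leq|h|$. Then either
$|b(x)-b(x')|>|h|/Q$ or $|h|\leq1/(2L)$. In both cases,
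$|h(c(y)-c(y_1))|\leq4Q$ on $Y'$. Choose successively $b_0,c_0,a_0$ so that
$|b_1(x)|\leq1$, $|c_1(y_1)|\leq1$ and $|a_1(x)|\leq1$. Then $|b_1(x')|\leq2$,
and $|c_1|\leq4Q+1$ on $Y'$. By \eqref{rescale} at $(x,y)$, we get
$|d_1|\leq4Q+3$ on $Y'$ and $|d_1(y_1)|\leq3$. By \eqref{rescale} at $(x',y_1)$,
we get $|a_1(x')|\leq6$. The claim follows.

Only the columns of $Y'$ contribute to $(BB^*)_{xx'}$. So every nonzero entry
of $BB^*$ is equal to the corresponding entry of some
$B_{\mathcal R}B_{\mathcal R}^*$. Therefore
\[
\norm{B}_{S_4}^4=\norm{BB^*}_{S_2}^2
\leq\sum_{\mathcal R}\norm{B_{\mathcal R}B_{\mathcal R}^*}_{S_2}^2
=\sum_{\mathcal R}\norm{B_{\mathcal R}}_{S_4}^4,
\]
and \eqref{sumrect} gives the result.
\end{proof}

\begin{prop}\label{powers}
Suppose $N\geq2$ and $|b|,|c|,|\omega|\leq e^{5N}$. If
$\frac1{2N}\leq\Re\xi\leq\frac2N$, then
\[
\big\|[\omega]^\xi\big\|_{\M_4}\leq CN^{5/4}(1+|\xi|)^5.
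\]
\end{prop}

\begin{proof}
If $F=\R$, choose a smooth function $\psi$ supported in
$\{\frac14\leq|t|\leq1\}$ with $\sum_k\psi(2^{-k}t)=1$ for $t\neq0$, and let
$\Psi(t)=[t]^\xi\psi(t)$. According to the field, we have
\[
[\omega]^\xi=\sum_{k\leq CN}2^{k\xi}\Psi(2^{-k}\omega)
\quad\text{or}\quad
[\omega]^\xi=\sum_{k\leq CN}q^{k\xi}
\big(1_{\mathcal O}(\varpi^k\omega)-1_{\mathcal O}(\varpi^{k-1}\omega)\big).
\]
Proposition \ref{incidence} applies to the $k$-th term with
$\log L\leq C(N+|k|)$. With $Q=2$ or $Q=q$, it remains to observe that
$\sum_{k\leq CN}Q^{k\Re\xi}(N+|k|)^{1/4}\leq CN^{5/4}$.
\end{proof}

\section{Powers of the condition number}

In this section, $N$ is larger than a fixed constant. We deal with kernels
which depend on $N$ and on some complex exponents $\zeta_1,\zeta_2,\dots$. The
real parts of these exponents are $O(1/N)$, so we can suppose that they lie in
$[-\frac14,\frac14]$. We write $M\prec N^a$ if
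\[
\norm{M}_{\M_4}\leq CN^a(\log N)^C\big(1+|\zeta_1|+|\zeta_2|+\cdots\big)^C.
\]

Let $f$ be a function on $F\setminus\{0\}$ depending on the same parameters. We
say that $f$ has an \emph{expansion at} $\tau$ if
\[
f(t)=\int[t]^\gamma\,d\mu(\gamma),
\]
where $\mu$ is a complex measure on the line $\Re\gamma=\tau$ such that, for
each $k$, the integral $\int(1+|\gamma|)^kd|\mu|(\gamma)$ is at most $\log N$
times a polynomial in the $|\zeta_j|$. If $F=\R$, there are two copies of the
line, one for each meaning of $[t]^\gamma$; for even $f$ only $|t|^\gamma$ is
needed. Integration against such a measure preserves the relation
$M\prec N^a$.

Let $\vartheta=1_{\{|t|\geq1\}}$ if $F$ is non-archimedean. If $F=\R$, let
$\vartheta$ be a smooth even function equal to $0$ for $|t|\leq\frac12$ and to
$1$ for $|t|\geq1$. A \emph{remainder} is the zero function in the first case.
In the second case, it is a smooth function $f_0$ on $\R\setminus\{0\}$ such
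that, for each $k$, $|(t\partial_t)^kf_0(t)|$ is at most
$\min(|t|,|t|^{-1})^{1/2}$ times a polynomial in the $|\zeta_j|$.

\begin{lemma}\label{mellin}
Suppose $|\tau|,|\Re\zeta|\leq\frac14$. The following functions have an
expansion at $\tau$:
\begin{enumerate}
\item $|t|^\zeta\vartheta(t)$, if $\tau\geq\Re\zeta+\frac1{2N}$;
\item $|t|^\zeta(1-\vartheta(t))$, if $\tau\leq\Re\zeta-\frac1{2N}$;
\item any remainder.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Fourier inversion to $|t|^{-\tau}f(t)$, on the multiplicative group
$\R\setminus\{0\}$ or on $q^\Z$. Let $F=\R$. In cases 1 and 2, an integration
by parts shows that the density of $\mu$ is a constant multiple of
\[
\frac1{\gamma-\zeta}\int_0^\infty\vartheta'(t)t^{\zeta-\gamma}\,dt
=O\big(|\gamma-\zeta|^{-1}(1+|\gamma-\zeta|)^{-k}\big)
\]
for every $k$. Since $|\Re(\gamma-\zeta)|\geq\frac1{2N}$, the pole contributes
$O(\log N)$. In case 3, repeated integration by parts shows that the density
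decreases rapidly. If $F$ is non-archimedean, the density is a constant
multiple of $(1-q^{\zeta-\gamma})^{-1}$ on one period, and its integral is
again $O(\log N)$.
\end{proof}

Now we introduce coordinates on $\Omega_N$. Write $x=n_xa_x$, where $a_x$ is
diagonal with entries $a_{x,i}$ and
\[
n_x=\begin{pmatrix}1&u_x&w_x\\0&1&v_x\\0&0&1\end{pmatrix}.
\]
Since $\norm{g}\geq1$ on $G$, we have $\norm{x},\norm{x^{-1}}\leq e^N$. Hence
$e^{-N}\leq|a_{x,i}|\leq e^N$ and $|u_x|,|v_x|,|w_x|\leq e^{2N}$. The entries of
$n_x^{-1}n_y$ above the diagonal are the kernels
\[
u=u_y-u_x,\qquad v=v_y-v_x,\qquad w=(u_xv_x-w_x)-u_xv_y+w_y.
\]
Put $w'(x,y)=w(y,x)$ and $z=uv$. We have the identity
\begin{equation}\label{www}
w+w'=z.
\end{equation}
By Lemma \ref{diff} and Proposition \ref{powers}, for every fixed $D$,
\begin{align}
[u]^\xi,\ [v]^\xi,\ [z]^\xi&\prec1 &&\text{if } 0<\Re\xi\leq D/N,\label{tame}\\
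[w]^\xi,\ [w']^\xi&\prec N^{5/4} &&\text{if } 1/(2N)\leq\Re\xi\leq2/N.\label{wild}
\end{align}
The next lemma says that a product of the two kernels of \eqref{wild} costs no
more than one of them. The reason is that, by \eqref{www}, $w$ and $w'$ cannot
both be small compared with $z$.

\begin{lemma}\label{product}
If $\Re\xi=\Re\xi'=1/N$, then $|w|^\xi|w'|^{\xi'}\prec N^{5/4}$ on
$\Omega_N\times\Omega_N$.
\end{lemma}

\begin{proof}
Let $w,w'$ and $z=w+w'$ be nonzero elements of $F$. We first show that
\begin{equation}\label{split}
|w|^\xi|w'|^{\xi'}=|w|^{\xi+\xi'}\big(1+f_1(z/w)\big)
+|z|^{\xi+\xi'}\big(f_2(w'/z)-\varepsilon\big),
\end{equation}
where $\varepsilon\in\{0,1\}$, $f_1$ has an expansion at $\frac3{2N}$ and $f_2$
has an expansion at $\frac1{2N}$.

If $F$ is non-archimedean, we take $\varepsilon=1$,
\[
f_1(t)=(|t|^{\xi'}-1)\vartheta(t),\qquad
f_2(t)=|t|^{\xi'}(1-\vartheta(t))+\vartheta(t).
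\]
Indeed, $|w'|<|z|$ implies $|w|=|z|$, whereas $|w'|\geq|z|$ implies
$|w'|=\max(|w|,|z|)$. In both cases, \eqref{split} is immediate.

If $F=\R$, choose a smooth function $\eta$ supported in $[-\frac12,\frac12]$ and
equal to $1$ near $0$. Split the left side of \eqref{split} by means of
$1-\eta(w'/z)$ and $\eta(w'/z)$. This gives \eqref{split} with $\varepsilon=0$,
\[
f_1(t)=\big(1-\eta(1-1/t)\big)|1-t|^{\xi'}-1,\qquad
f_2(t)=\eta(t)|t|^{\xi'}|1-t|^{\xi}.
\]
The cutoffs remove the singularity at $t=1$. Up to remainders, $f_1$ is equal
to $(|t|^{\xi'}-1)\vartheta(t)$ and $f_2$ is equal to
$|t|^{\xi'}(1-\vartheta(t))$. For both fields, Lemma \ref{mellin} provides the
expansions.

Inserting them in \eqref{split}, we obtain
\[
|w|^\xi|w'|^{\xi'}=|w|^{\xi+\xi'}-\varepsilon|z|^{\xi+\xi'}
+\int[z]^\gamma[w]^{\xi+\xi'-\gamma}d\mu_1(\gamma)
+\int[w']^\gamma[z]^{\xi+\xi'-\gamma}d\mu_2(\gamma).
\]
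All the exponents have real part in $[\frac1{2N},\frac2N]$. By continuity, the
formula remains true when one of $w,w',z$ vanishes. Each term contains at most
one of the kernels $w,w'$, so \eqref{tame} and \eqref{wild} give the result.
\end{proof}

\begin{prop}\label{kappa}
For $t\in\R$, we have $\kappa(x^{-1}y)^{it}\prec N^{5/4}$ on
$\Omega_N\times\Omega_N$.
\end{prop}

\begin{proof}
Let $A\oplus Z$ denote $(A^2+Z^2)^{1/2}$ if $F=\R$, and $\max(A,Z)$ otherwise.
With $r_{ij}=|a_{y,j}|/|a_{x,i}|$, the formula
$x^{-1}y=a_x^{-1}(n_x^{-1}n_y)a_y$ gives
\[
\norm{x^{-1}y}=A_0\oplus r_{13}|w|,\qquad\text{where}\quad
A_0=r_{11}\oplus r_{22}\oplus r_{33}\oplus r_{12}|u|\oplus r_{23}|v|.
\]

Suppose $|\Re\zeta|\leq D/N$. The function $(1\oplus|t|)^\zeta-1$ is equal to
$(|t|^\zeta-1)\vartheta(t)$ up to a remainder, so it has an expansion at
$(D+1)/N$. Consequently, for $A>0$ and $Z\geq0$ in $|F|$,
\begin{equation}\label{oplus}
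(A\oplus Z)^\zeta=A^\zeta+\int_{\Re\gamma=(D+1)/N}A^{\zeta-\gamma}Z^\gamma\,d\mu(\gamma).
\end{equation}
Say that a positive kernel $A$ is \emph{tame} if, for every fixed $D$, we have
$A^\zeta\prec1$ for $|\Re\zeta|\leq D/N$. The kernels $r_{ij}$ are tame, because
$r_{ij}^\zeta$ is the product of a bounded function of $x$ and a bounded
function of $y$. By \eqref{oplus} and \eqref{tame}, if $A$ is tame, then so are
$A\oplus r_{ii}$, $A\oplus r_{12}|u|$ and $A\oplus r_{23}|v|$. Hence $A_0$ is
tame.

Now use \eqref{oplus} with $\zeta=it$ and $D=0$:
\[
\norm{x^{-1}y}^{it}=A_0^{it}+\int_{\Re\xi=1/N}A_0^{it-\xi}r_{13}^{\xi}|w|^\xi\,d\mu(\xi).
\]
Exchanging $x$ and $y$, we get the same formula for $\norm{y^{-1}x}^{it}$, with
$w'$ in place of $w$ and with other tame kernels. Multiply the two formulas.
Apart from powers of tame kernels, the four terms contain respectively the
factors $1$, $|w|^\xi$, $|w'|^{\xi'}$ and $|w|^\xi|w'|^{\xi'}$. We conclude by
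\eqref{wild} and Lemma \ref{product}.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{precise}]
By duality, we may assume $2\leq p\leq4$. Using a dyadic partition of unity,
write $(1+t)^{-\alpha}=\sum_{j\geq1}h_j(t)$ for $t\geq0$, where $h_j$ is smooth,
supported in $[-2^j,2^j]$, and $|h_j^{(k)}|\leq C_k2^{-j(\alpha+k)}$. Then
$h_j(t)=\int e^{irt}\widehat h_j(r)\,dr$ with
$\int(1+|r|)^k|\widehat h_j(r)|\,dr\leq C_k2^{-j\alpha}$. The function
\[
m_j=\kappa^{is}h_j(\ell)=\int\kappa^{i(s+r)}\widehat h_j(r)\,dr
\]
is $K$-biinvariant and supported in $\{\ell\leq2^j\}$. Propositions \ref{local}
and \ref{kappa}, with $N=C2^j$, give
$\norm{m_j}_{\M_4}\leq Cj^C2^{j(5/4-\alpha)}$. Moreover
$\norm{m_j}_{\M_2}\leq C2^{-j\alpha}$. Since
$\frac1p=\frac{1-4\delta}2+\frac{4\delta}4$, interpolation yields
\[
\norm{m_j}_{\M_p}\leq Cj^C2^{j(5\delta-\alpha)}.
\]
This is summable if $\alpha>5\delta$, and $m_{s,\alpha}=\sum_jm_j$.
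\end{proof}

\section{Fourier multipliers}

We test the Fourier multiplier on $K$-biinvariant functions, as is done with
radial functions on free groups in \cite{BF2}. Roughly, multiplication by
$\kappa^{is}$ moves the spectrum from the origin, where the Plancherel density
vanishes to order six, to a point where it does not vanish.

Let $\fa=\{H\in\R^3:H_1+H_2+H_3=0\}$, with the action of the symmetric group
$\mathfrak S_3$. Let $\Lambda=\fa$ if $F=\R$, and $\Lambda=\fa\cap(\log q)\Z^3$
otherwise, with a Haar measure $dH$. The dual group $\widehat\Lambda$ is a
quotient of $\fa$ through the characters $e^{i\langle\nu,H\rangle}$. For
$H\in\Lambda$, let $a_H$ be the diagonal matrix with entries $e^{H_j}$ or
$\varpi^{-H_j/\log q}$. We put
\[
\rho(H)=H_1-H_3,\qquad d(H)=\min(H_1-H_2,H_2-H_3).
\]
The open chamber is $\{H\in\fa:d(H)>0\}$. Up to a positive constant, the
$\cc$-function is, according to the field,
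\[
\cc(\nu)=\prod_{j<k}\frac{\Gamma\big(\frac i2(\nu_j-\nu_k)\big)}
{\Gamma\big(\frac12+\frac i2(\nu_j-\nu_k)\big)}
\qquad\text{or}\qquad
\cc(\nu)=\prod_{j<k}\frac{1-q^{-1-i(\nu_j-\nu_k)}}{1-q^{-i(\nu_j-\nu_k)}}.
\]
Let $\Sigma\subset\widehat\Lambda$ be its set of poles. These formulas show that
$\overline{\cc(\nu)}=\cc(-\nu)$, that $|\cc|$ is $\mathfrak S_3$-invariant and
that
\begin{equation}\label{cbound}
|\cc(\nu)|\leq C\big(1+\dist(\nu,\Sigma)^{-3}\big).
\end{equation}
Near the origin, we have $\cc(-\nu)^{-1}=\Delta(\nu)b(\nu)$, where
$\Delta(\nu)=\prod_{j<k}(\nu_j-\nu_k)$ and $b$ is continuous with $b(0)\neq0$.

We need the following classical facts about the spherical functions
$\varphi_\nu$. They can be found in \cite[Chapter IV]{Hel} for $F=\R$ and in
\cite{Mac} otherwise.

\begin{enumerate}
\item[(a)] If $f$ is $K$-biinvariant, then
$\int_Gf=\int_{d(H)\geq0}f(a_H)J(H)\,dH$. For a suitable normalization,
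$J(H)=e^{2\rho(H)}(1+O(e^{-d(H)}))$ for $d(H)\geq1$.

\item[(b)] The spherical transform $\widehat f(\nu)=\int_Gf\varphi_{-\nu}$ turns
convolution into product. It extends to a unitary map from
$L_2(K\backslash G/K)$ onto the $\mathfrak S_3$-invariant functions of
$L_2(\widehat\Lambda,dP)$, where $dP$ is a multiple of $|\cc(\nu)|^{-2}d\nu$.
Hence $\norm{\lambda(f)}_{L_r(VN(G))}=\norm{\widehat f}_{L_r(dP)}$ for
$1\leq r\leq\infty$. If $\widehat f$ is bounded with compact support, then
$f=\int\widehat f(\nu)\varphi_\nu\,dP(\nu)$.

\item[(c)] Uniformly for $\nu\notin\Sigma$ and $d(H)\geq1$,
\[
e^{\rho(H)}\varphi_\nu(a_H)=\sum_{\sigma\in\mathfrak S_3}
\cc(\sigma\nu)e^{i\langle\sigma\nu,H\rangle}+O\big(|\cc(\nu)|e^{-d(H)}\big).
\]
For $F=\R$, this is Harish-Chandra's expansion with Gangolli's uniform estimate
of its coefficients. Otherwise it is Macdonald's formula, with no error term.

\item[(d)] If $f$ is bounded, $K$-biinvariant and supported in
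$\{\ell\leq R\}$, with $R\geq1$, then $\widehat f$ is the Euclidean Fourier
transform of a finite measure on $\fa$ supported in a ball of radius $CR$
centered at $0$. This follows from the integral formula for $\varphi_\nu$.
\end{enumerate}

Fix a nonzero $\mathfrak S_3$-invariant function $\Phi\in C_c^\infty(\fa)$, and
let
\[
\Xi(h)=\int_\fa\Phi(\nu)\Delta(\nu)e^{i\langle\nu,h\rangle}\,d\nu.
\]
This function is smooth, antisymmetric and nonzero. So it does not vanish
identically on the open chamber. For large $R$, let $f_R$ be the
$K$-biinvariant function such that $\widehat f_R(\nu)=\Phi(R\nu)$.

\begin{lemma}\label{fR}
We have $\norm{\lambda(f_R)}_r\leq CR^{-8/r}$ for $1\leq r<\infty$. Moreover,
there is $c_1\neq0$ such that, as $R\to\infty$,
\[
J(H)^{1/2}f_R(a_H)=c_1R^{-5}\big(\Xi(H/R)+o(1)\big),
\]
uniformly for $H/R$ in a compact subset of the open chamber.
\end{lemma}

\begin{proof}
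On the support of $\widehat f_R$, which has area $O(R^{-2})$, we have
$|\cc|^{-2}\leq CR^{-6}$. This gives the first assertion. Insert (c) in the
inversion formula. The six terms give the same integral, and
$\cc(\nu)|\cc(\nu)|^{-2}=\cc(-\nu)^{-1}$. So $e^{\rho(H)}f_R(a_H)$ is a fixed
nonzero multiple of
\[
\int\Phi(R\nu)\Delta(\nu)b(\nu)e^{i\langle\nu,H\rangle}\,d\nu
+O\big(R^{-5}e^{-d(H)}\big).
\]
We conclude by the change of variable $\nu\mapsto\nu/R$ and by (a).
\end{proof}

Let $\theta\in\widehat\Lambda\setminus\Sigma$, and let $\chi$ be a smooth
function with compact support in the open chamber. We define a $K$-biinvariant
function $g_R$ by
\[
g_R(a_H)=J(H)^{-1/2}e^{-i\langle\theta,H\rangle}\chi(H/R),\qquad d(H)\geq0.
\]

\begin{lemma}\label{gR}
For $2\leq r\leq\infty$ and large $R$, we have
$\norm{\lambda(g_R)}_r\leq CR^{2-2/r}$.
\end{lemma}

\begin{proof}
By (a), $\norm{g_R}_2\leq CR$. By H\"older's inequality, it suffices to show that
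$\norm{\widehat g_R}_\infty\leq CR^2$. On the support of $g_R$, we have
$d(H)\geq c_2R$ for some $c_2>0$. Hence (a) and (c) give, for $\nu\notin\Sigma$,
\[
|\widehat g_R(\nu)|\leq|\cc(\nu)|\Big(\sum_{\sigma}
\Big|\int_\Lambda e^{-i\langle\theta+\sigma\nu,H\rangle}\chi(H/R)\,dH\Big|
+CR^2e^{-c_2R}\Big).
\]
The integral is at most $CR^2(1+R\dist(\theta+\sigma\nu,0))^{-3}$; if $\Lambda$
is a lattice, this uses Poisson's formula.

Let $0<\eta<1$ and suppose $\dist(\nu,\Sigma)\geq\eta/R$. By \eqref{cbound},
$|\cc(\nu)|\leq C\eta^{-3}R^3$. If
$\dist(\theta+\sigma\nu,0)\leq\frac12\dist(\theta,\Sigma)$, then in fact
$|\cc(\nu)|\leq C$. Otherwise, the corresponding integral is $O(R^{-1})$. Thus
$|\widehat g_R(\nu)|\leq C\eta^{-3}R^2$ for all these $\nu$.

Every point of $\widehat\Lambda$ is at distance at most $C\eta/R$ from such a
$\nu$. By (d) and Bernstein's inequality,
$\norm{\nabla\widehat g_R}_\infty\leq CR\norm{\widehat g_R}_\infty$. Therefore
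\[
\norm{\widehat g_R}_\infty\leq C\eta^{-3}R^2+C\eta\norm{\widehat g_R}_\infty,
\]
and it remains to choose $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{precise}]
Suppose that $m=m_{s,\alpha}$ is a bounded Fourier multiplier on $L_p(VN(G))$.
By trace duality,
\[
\Big|\int_Gmfg\Big|\leq C\norm{\lambda(f)}_p\norm{\lambda(g)}_{p^*}
\]
for $K$-biinvariant $f,g\in L_2(G)$. The left side is symmetric in $f$ and $g$.
So, with $r=\max(p,p^*)$, Lemmas \ref{fR} and \ref{gR} give
\begin{equation}\label{upper}
\Big|\int_Gmf_Rg_R\Big|\leq CR^{-8/r^*}R^{2-2/r}=CR^{-6+6/r}.
\end{equation}

We take $\theta=(s,0,-s)$. The differences $\theta_j-\theta_k$, $j<k$, are $s$
and $2s$, so our assumption on $s$ means exactly that $\theta\notin\Sigma$. We
take $\chi=\chi_0\overline\Xi$, where $\chi_0\geq0$ is smooth with compact
support in the open chamber and $\chi_0\Xi\neq0$. Since
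$\ell(a_H)=\rho(H)+O(e^{-d(H)})$, we have, uniformly on the support of $g_R$,
\[
m(a_H)=e^{i\langle\theta,H\rangle}R^{-\alpha}\big(\rho(H/R)^{-\alpha}+o(1)\big).
\]
By (a) and Lemma \ref{fR}, and by convergence of Riemann sums if $\Lambda$ is a
lattice, there is $c_3\neq0$ such that
\[
R^{3+\alpha}\int_Gmf_Rg_R\ \xrightarrow[R\to\infty]{}\
c_3\int_\fa\chi_0(h)|\Xi(h)|^2\rho(h)^{-\alpha}\,dh\neq0.
\]
Comparing with \eqref{upper}, we get $-3-\alpha\leq-6+6/r$. This is the
inequality $\alpha\geq6(\frac12-\frac1r)=6\delta$, which proves the result.
\end{proof}

\begin{remark}
For $p>4$ or $p<4/3$, the estimates of \cite{LS} force a $K$-biinvariant
Herz--Schur multiplier on $G$ which vanishes at infinity to decay
exponentially. So the range of $p$ in part 1 of Theorem \ref{precise} cannot be
enlarged, and a counterexample for these exponents would have a different form.
We do not treat them here, nor the other simple groups of higher rank. We do
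not claim that the thresholds $5\delta$ and $6\delta$ are optimal.
\end{remark}

\end{document}
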